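\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Trees and $(L,A,B)$-triples of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a tree with all valences at least three, a nondegenerate self-adjoint
operator of order $2n$ has at most $[n/2]$ independent $(L,A,B)$-deformations,
whatever the orders of $A$ and $B$. The bound is attained by commuting flows
for every such tree and every $n$. A generic operator has no deformations,
with the single exception of the Krichever--Novikov flow. That flow is
integrated explicitly.
\end{abstract}

Difference operators on the lattices $\Z$ and $\Z^2$ carry hierarchies of
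nonlinear flows. These are given by $(L,A)$-pairs of Toda type and by Manakov's
$(L,A,B)$-triples $\dot L=LA-BL$, which preserve the level $L\psi=0$
(see \cite{Ma,ND}). Much less is known for trees. Krichever and Novikov
\cite{KN} reported that the search for a deformation of second order operators
on the tri-valent tree $\G_3$ had been unsuccessful, and they constructed one
flow for operators of order four. Chekhov and Puzyrnikova (\cite{CP}; see
also Theorem 1 of \cite{Ch}) extended it to other trees: a fourth order
operator with positive leading coefficients has a flow with a nearest-neighbour
operator $A$ exactly when it factorizes as $Q^tQ+u$. Chekhov \cite{Ch}
found when this flow descends to a tri-valent graph with loops. In these results
the orders of both $L$ and $A$ are fixed. Here both are arbitrary. We find
the largest possible number of flows, show that the flow of \cite{KN} is the only
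one that exists for generic operators, and write down all trajectories in order
four. To our knowledge this flow has not been integrated before.

Let $\G$ be a locally finite tree in which every vertex has valence at least
three, and let $d$ be the distance on it. Paths have no returns. An operator is
a real matrix $X=(X_{PQ})$, indexed by vertices, of finite \emph{radius}
$r(X)=\max\{d(P,Q):X_{PQ}\ne0\}$. No bounds on the coefficients are assumed.
Functions on vertices are identified with diagonal operators. We colour the
vertices by $c\in\Z/2$ so that neighbours have different colours, and put
$\e_P=(-1)^c$. The adjacency operator $J$ satisfies $J\e=-\e J$.

A self-adjoint operator $L=(b_{PQ})$ of radius $n\ge1$ is called
\emph{nondegenerate of order $2n$} if $b_{PQ}\neq0$ whenever $d(P,Q)=n$.
Let $T(L)$ be the space of all self-adjoint operators of radius at most $n$
that have the form $LA-BL$. It contains the directions $fL+Lf$ of the
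\emph{gauge transformations} $L\to gLg$, where $f,g$ are functions and $g$ has
no zeros. The number of independent deformations of $L$ is the gauge invariant
$$
\nu(L)=\dim\,T(L)/\{fL+Lf\}.
$$
A \emph{trajectory} is a family $L(t)$ of nondegenerate operators of order $2n$,
with $C^1$ coefficients on an interval containing $0$, such that
$\dot L=LA-BL$. Here $A(t),B(t)$ have continuous coefficients and radii bounded
in $t$. If $LA-BL$ is self-adjoint, it equals $LA'+A'^tL$ with $A'=(A-B^t)/2$.
So we always take $B=-A^t$.

\begin{theorem}
For every nondegenerate operator $L$ of order $2n$ on $\G$,
$$
\nu(L)\le \ell=[n/2].
$$
For every $\G$ and every $n$ this bound is attained by commuting flows:
there is a real-analytic family $L(t_1,\dots,t_\ell)$, $t\in\R^\ell$, which is a
trajectory in each variable and whose $\ell$ partial derivatives are everywhere
independent modulo gauge directions.
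\end{theorem}

\noindent{\it Proof.} We begin with a division by leading terms, modelled on
Cohn's weak algorithm for free algebras \cite{Co}. Let $\cA_m$ be the space of
operators $A=(a_{PQ})$ with $r(A)\le m$ and $r(LA+A^tL)\le n$. The space $\cA_0$
gives the gauge directions. Let $A\in\cA_m$, $m\ge1$. For every path
$P_0\dots P_{n+m}$ the entry $(P_0,P_{n+m})$ of $LA+A^tL$ vanishes, that is,
\begin{equation}\label{top}
\frac{a_{P_nP_{n+m}}}{b_{P_mP_{n+m}}}=-\frac{a_{P_mP_0}}{b_{P_nP_0}}.
\end{equation}
If $m\neq n$, the segment between $P_m$ and $P_n$ can be prolonged independently
at its two ends, and each side of (\ref{top}) involves only one of the
prolongations. Hence the common value $\tau_{P_mP_n}$ depends only on $P_m,P_n$.
Reversing the path gives $\tau_{XY}=-\tau_{YX}$.

If $m>n$, regard $\tau$ as a skew operator of radius at most $m-n$. Then
$A+\tau L$ has radius less than $m$ and gives the same $LA+A^tL$. If $m=n$, put
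$O=P_n$. By (\ref{top}) the ratios $a_{OZ}/b_{OZ}$, $d(O,Z)=n$, take opposite
values in any two branches at $O$. There are at least three branches, so these
ratios vanish. Thus every $A\in\cA_m$ has the form
\begin{equation}\label{red}
A=SL+A',\qquad S^t=-S,\quad r(S)\le m-n,\quad A'\in\cA_{n-1}.
\end{equation}
This reduction preserves continuity in a parameter.

If $m<n$, put $k=n-m$. Then
\begin{equation}\label{tau}
a_{YZ}=\tau_{XY}\,b_{XZ}
\end{equation}
whenever $d(X,Z)=n$ and $Y$ is the vertex of the path $XZ$ at distance $k$
from $X$. Let $W_k$ be the space of skew functions $\tau$ on pairs at distance
$k$ for which the right side of (\ref{tau}) depends only on $Y,Z$. We have
embedded $\cA_m/\cA_{m-1}$ in $W_{n-m}$. Therefore
$\nu(L)\le\sum_{k=1}^{n-1}\dim W_k$.

Let $\tau\in W_k$ and $\tau_{XY}=0$. Then $\tau_{X'Y}=0$ for every $X'$, as we
see by taking $Z$ in a branch at $Y$ that contains neither $X$ nor $X'$.
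By skew symmetry $\tau$ vanishes on a whole component of the graph that joins
vertices at distance $k$. Any two vertices at distance $2$ have a common vertex
at distance $k$: go $k-1$ steps from their midpoint into a third branch.
So this graph is connected for odd $k$, and its components are the two colours
for even $k$. Consequently $\dim W_k\le1$ for odd $k$. For even $k$ the
space $W_k$ is a sum of two spaces of dimension at most one, one for each colour.

Let $K_c$ be the set of $k\in[1,n-1]$ such that some $\tau\in W_k$ has
$\tau_{XY}\ne0$ on all pairs with $X$ of colour $c$. Suppose it has $o_c$ odd and
$e_c$ even elements. The odd elements of $K_0$ and $K_1$ are the same, and
\begin{equation}\label{count}
2\nu(L)\le(o_0+2e_0)+(o_1+2e_1).
\end{equation}

To estimate these numbers, call $j\in[0,n]$ a \emph{cut} for the colour $c$, and
write $j\in\Sigma_c$, if there are functions $F,G$ such that
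$$
b_{P_0P_n}=F(P_0,P_j)\,G(P_j,P_n)
$$
on all paths $P_0\dots P_n$ with $P_0$ of colour $c$. Clearly $0$ is a cut.
We claim:

(a) if $k\in K_c\cup\{n\}$ and $0\le j\le k$, then $j\in\Sigma_c$ if and only if
$k-j\in\Sigma_{c+k}$; in particular $k\in\Sigma_c$;

(b) if $k\in K_c$ is even, then $k/2\notin\Sigma_c$.

\noindent
Put $\sigma=1/\tau$ if $k<n$, and $\sigma=b$, $a=1$ if $k=n$. On paths starting
at colour $c$ or $c+k$ we have $b_{P_0P_n}=\sigma_{P_0P_k}a_{P_kP_n}$ with $a\ne0$.
Hence $j\le k$ is a cut exactly when $\sigma_{P_0P_k}$ is a product of a function
of $(P_0,P_j)$ and a function of $(P_j,P_k)$. (To pass from $b$ to $\sigma$ when
$j<k$, fix one prolongation of each path $P_j\dots P_k$.) Reversing a path
multiplies $\sigma$ by a constant sign, which proves (a). Suppose that $k/2$ is a
cut in (b). Take $X_1,X_2,X_3$ of colour $c$ at distance $k/2$ from one vertex,
in different branches. The product form gives
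$\sigma_{X_1X_2}\sigma_{X_2X_3}\sigma_{X_3X_1}=
\sigma_{X_2X_1}\sigma_{X_3X_2}\sigma_{X_1X_3}$.
This is impossible for a skew function without zeros.

Now fix $c$. Let $E$ be the set of even elements of $K_c$, and $D$ the set of odd
elements of $K_c\cup\{n\}$. If $k<k'$ in $K_c\cup\{n\}$ have the same parity,
then (a), applied twice, shows that $\Sigma_c$ has period $k'-k$ on $[0,k']$.
Together with (b) this gives four restrictions for each $k\in E$.

(i) $k+2\notin E$. Otherwise all even $j\le k+2$ are cuts, while one of
$k/2$, $k/2+1$ is even.

(ii) If $k+4\in E$, then $D\cap[0,k+4]$ is empty. Indeed, the period on
$[0,k+4]$ is $4$, and the residue classes of $k/2$ and $k/2+2$ contain no cuts
there. Since $0$ is a cut, these are the two odd classes.

(iii) $D$ contains neither the pair $k-3,k-1$ nor the pair $k+1,k+3$.
Otherwise the period is $2$ and there are cuts of both parities, so $k/2$ is a cut.

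(iv) If $k+6\in E$, then $D$ does not contain the pair $k+1,k+5$. Otherwise the
period on $[0,k+5]$ is $4$. By (a) for $k+6$ the numbers $1$ and $6$ are cuts,
and then by (a) for $k$ so is $k-1$. The cuts $0,6,k-1,k+1$ represent all residues
modulo $4$, so $k/2$ is a cut.

For $k\in E$ put $k^\pm=k\pm1$ if $k\pm1\notin D$, and $k^\pm=k\pm3$ otherwise.
By (iii) these numbers are not in $D$. They are positive, since $2\in E$
implies $1\notin D$ by (b). By (i), (ii) and (iv) we have $k_1^+<k_2^-$ for
$k_1<k_2$ in $E$. Together with $D$ they form $|D|+2e_c$ distinct positive odd
numbers. One of them can exceed $n$ only if $k^+=k+3$ for $k=n-2$ or $k=n-1$.

Let $n$ be even. If $n-2\in E$ and $n-1\in D$, then $\Sigma_c$ has period $2$ on
$[0,n]$ and contains both parities, contrary to (b). So none of our numbers
exceeds $n$, and $o_c+2e_c\le n/2$.

Let $n$ be odd. Then $|D|=o_c+1$. Hence $o_c+2e_c\le(n-1)/2$ if $n-1\notin K_c$,
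and $o_c+2e_c\le(n+1)/2$ in any case. The number $n-1$ cannot lie in both $K_0$
and $K_1$. Otherwise (a) would give, for $1\le j\le n$ and both colours,
$$
j\in\Sigma_c\iff n-j\in\Sigma_{c+1}\iff j-1\in\Sigma_{c+1},
$$
and every $j$ would be a cut, contrary to (b). For either parity of $n$,
(\ref{count}) now gives $2\nu(L)\le n$. Note that this proof works over any field of
characteristic zero.

It remains to construct the extremal family. The construction is a variant of
the Jacobi--Mumford description of hyperelliptic Jacobians by polynomial matrices
with a fixed determinant \cite{Mu}. For a polynomial $p$ write $\bar p(z)=p(-z)$.
Put $q=t_1z^2+\dots+t_\ell z^{2\ell}$. The even polynomial $(1-z^2)^n+q^2$ has
degree $2n$ and is positive on the imaginary axis. So there is a unique real
polynomial $p$ of degree $n$, with all zeros in the open left half-plane, such that
$$
p\bar p=(1-z^2)^n+q^2,\qquad p(0)=1.
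$$
The polynomials $p,\bar p$ are coprime, and $p$ depends analytically on $t$. Put
\begin{equation}\label{family}
L=p(J)+\e\,q(J).
\end{equation}
This operator is self-adjoint, since $q$ is even. The coefficients of $z^n$
satisfy $p_n^2=1+q_n^2$. Hence $b_{PQ}=p_n+\e_Pq_n\ne0$ for $d(P,Q)=n$. For
$A=\alpha(J)+\e\beta(J)$ the relation $J\e=-\e J$ gives
\begin{equation}\label{poly}
LA+A^tL=2(p\alpha+q\beta)(J)
+\e\,\bigl(\bar p\beta+p\bar\beta+q(\alpha+\bar\alpha)\bigr)(J).
\end{equation}
The map $\beta\mapsto\bar p\beta+p\bar\beta$ sends polynomials of degree at most
$n$ to even polynomials of degree at most $2n$. It is injective by coprimality, and
hence bijective. For $\partial=\partial/\partial t_i$ define $\beta$ by
$\bar p\beta+p\bar\beta=\partial q$. Since $\partial(p\bar p)=2q\,\partial q$,
the polynomial $\rho=\partial p-2q\beta$ satisfies $\rho\bar p+p\bar\rho=0$.
Thus $\rho=2p\alpha$ with $\alpha$ an odd polynomial, and (\ref{poly}) becomes
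$\partial L=LA+A^tL$.

Finally, suppose that $\partial L=fL+Lf$ at some point, where $\partial$ is a linear
combination of the $\partial/\partial t_i$. For $d(P,Q)=n$ the sum $f_P+f_Q$ then
depends only on the colour of $Q$. So $f$ takes equal values at vertices at distance $2$,
and $f=\alpha+\e\beta$ with constants $\alpha,\beta$. The operators $J^j,\e J^j$
are linearly independent, so (\ref{poly}) gives $\partial p=2(\alpha p+\beta q)$ and
$\partial q=\beta(p+\bar p)+2\alpha q$. At $z=0$ we get $\alpha=\beta=0$.
Hence $\partial q=0$ and $\partial=0$. \hfill$\square$

{\bf Remark 1.} For $n=1$ the theorem shows that the deformations of second order
operators sought in \cite{KN} do not exist. There are no $(L,A)$-pairs either.
In such a pair $A$ may be taken skew. Let $A\ne0$ be a skew operator of least
radius with $r([L,A])\le1$. By (\ref{red}), $A=SL+f$, and $A+A^t=0$ reads
$[L,S]=2f$. By minimality $S=0$, so $A=0$, a contradiction. The conditions on the
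valences and on the leading coefficients cannot be omitted: the Toda flows act on
operators on $\Z$, and hence on operators supported on a line in $\G$.

We turn to order four. To functions $u,v,h$, where $h$ has no zeros, we associate a
binary quadratic form at each vertex and an operator:
$$
V_P(x,y)=u_Px^2+2v_Pxy-h_Py^2,\qquad L[V]=(J+\e v)\,h^{-1}(J+\e v)+u.
$$
This is a normalized form of the factorization of \cite{KN,CP}. We shall
need the condition
\begin{equation}\label{F}
b_{P_1P_2}b_{P_3P_4}=b_{P_1P_3}b_{P_2P_4}\quad
\text{for any four distinct neighbours of any vertex.}
\end{equation}
On $\G_3$ it is vacuous.

\begin{theorem}
Let $L$ be nondegenerate of order four. If {\rm(\ref{F})} fails, then $\nu(L)=0$
and every trajectory starting at $L$ has the form $g(t)Lg(t)$. If {\rm(\ref{F})}
holds, then $L=g_0L[V]g_0$ for some $g_0,V$, and the trajectories starting at $L$
are exactly the families
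$$
L(t)=g(t)\,L[V\circ\gamma(t)]\,g(t),\qquad \gamma(t)\in SL_2(\R),\quad
\gamma(0)=1,\quad g(0)=g_0,
$$
on intervals where they are defined and $g$ has no zeros. Here $g,\gamma$ are of class
$C^1$, and $\gamma$ is the same at all vertices. The gauge class of $L[V\circ\gamma]$
depends only on $s=\gamma_{12}/\gamma_{22}\in\R P^1$. It is represented by
\begin{equation}\label{Ls}
L_s=\bigl(J+\e(v+su)\bigr)\,\frac1{h-2sv-s^2u}\,\bigl(J+\e(v+su)\bigr)+u,
\end{equation}
and by $L_\infty=-(J-\e v)u^{-1}(J-\e v)-h$ for $s=\infty$.
\end{theorem}

\noindent{\it Proof.} Assume (\ref{F}). For two neighbours $P_1,P_2$ of a vertex $O$,
the ratio $\rho_{P_1P_2}=b_{P_1P}/b_{P_2P}$ does not depend on the third neighbour $P$.
Also $\rho_{P_1P_2}\rho_{P_2P_3}\rho_{P_3P_1}=1$. Since $\G$ is a tree, there is a
unique function $g$ with $g_{P_1}/g_{P_2}=\rho_{P_1P_2}$ that equals $1$ at the ends of
a fixed edge. The leading coefficients of $g^{-1}Lg^{-1}$ depend only on the middle
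vertex $O$; call them $1/h_O$. The entry of $L[V]$ on an edge $PP'$ is
$(\e v/h)_P+(\e v/h)_{P'}$. So the edge entries determine $v$ once we put $v=0$ at a
fixed vertex, and the diagonal then determines $u$. Thus $L=gL[V]g$, and $g,V$ are
$C^1$ in a parameter if $L$ is.

Put $Q=J+\e v$ and $A_0=\e h^{-1}Q$. Since $Q\e+\e Q=2v$, we have
\begin{equation}\label{flow}
L[V]A_0+A_0^tL[V]=Q\,\frac{2v}{h^2}\,Q+\frac{\e u}h\,Q+Q\,\frac{\e u}h
=\frac{d}{ds}L_s\Big|_{s=0}.
\end{equation}
The same relation and $J\lambda^\e=\lambda^{-\e}J$ give, for constants $s$ and
$\lambda\neq0$,
\begin{equation}\label{sub}
\begin{aligned}
L[V(x+sy,y)]&=L_s,&\qquad L[V(x,y+sx)]&=L[V],\\
L[V(\lambda x,y/\lambda)]&=\lambda^2L[V],&
L[\lambda^{2\e}V]&=\lambda^\e L[V]\lambda^\e.
\end{aligned}
\end{equation}
So lower triangular substitutions preserve the gauge class. Together with
$L[V(y,-x)]=L_\infty$, this proves the statement about $s$. Formulas (\ref{flow})
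and (\ref{sub}) also show that all the families in the theorem are trajectories.

Conversely, by (\ref{red}) it suffices to consider $A\in\cA_1$, and
$\dim\cA_1/\cA_0\le\dim W_1\le1$. If $W_1\ne0$, then $1$ is a cut for both colours,
which implies (\ref{F}). So $\cA_1=\cA_0$ when (\ref{F}) fails. For $L=L[V]$ we have
$\cA_1=\R A_0+\cA_0$. In both cases the logarithmic derivative of a leading
coefficient $b_{P_1P_2}$ along a trajectory is $f_{P_1}+f_{P_2}$ plus a function of
the middle vertex. Hence the ratio of the two sides of (\ref{F}) is constant in $t$.
If (\ref{F}) fails, then $\dot L=fL+Lf$ for all $t$, and we take $g=\exp\int_0^t f$.

If (\ref{F}) holds, a $C^1$ gauge transformation brings the trajectory to the form
$L[V(t)]$. Then $A=\mu A_0+f$ with $\mu,f$ continuous in $t$. The leading coefficients
show that $f_{P_1}+f_{P_2}$ depends only on the middle vertex. Therefore
$f=\alpha(t)+\e\beta(t)$. By the first paragraph, the differential of $V\mapsto L[V]$
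has a one-dimensional kernel. By (\ref{sub}) this kernel is spanned by
$x\partial_yV$. Using (\ref{flow}) and (\ref{sub}) we obtain
$$
\dot V_P=2\e_P\beta\,V_P+(\alpha x+\mu y)\,\partial_xV_P
+(\kappa x-\alpha y)\,\partial_yV_P
$$
with a continuous $\kappa(t)$ independent of $P$. This is a separate linear
equation at each vertex. Its solution is $V(t)=\lambda^{2\e}\,V(0)\circ\gamma$, where
$$
\dot\lambda=\beta\lambda,\qquad
\dot\gamma=\gamma\begin{pmatrix}\alpha&\mu\\ \kappa&-\alpha\end{pmatrix},
\qquad\lambda(0)=1,\quad\gamma(0)=1.
$$
By (\ref{sub}) the factor $\lambda^{2\e}$ is absorbed in $g$. \hfill$\square$

{\bf Remark 2.} Thus, up to gauge and a change of time, the system of \cite{KN,CP} is
$$
\dot u=0,\qquad\dot v=u,\qquad\dot h=-2v,
$$
with the integrals $u_P$ and $v_P^2+u_Ph_P$, and it has no higher flows. It also
contains the discrete symmetries of \cite{KN}. For $h>0$ write $L[V]=Q_1^tQ_1+u$,
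where $Q_1=h^{-1/2}Q$. The Laplace type transform of \cite{KN} is
$$
Q_1u^{-1}Q_1^t+1=-(\e h^{-1/2})\,L_\infty\,(\e h^{-1/2}).
$$
The free parameter of the factorization is the substitution $V(x,y+\kappa x)$,
which replaces $s=\infty$ by $s=1/\kappa$. So, up to sign and gauge, the
one-parameter family of Laplace transforms of $L$ is the curve (\ref{Ls}) with
the point $s=0$ removed.

We say that a property holds for a \emph{generic} operator if it holds for all
nondegenerate operators outside the zero set of one nonzero polynomial in finitely
many coefficients.

\begin{theorem}
For a generic operator of order $2n$ on $\G$ we have $\nu(L)=1$ if $\G=\G_3$ and
$n=2$, and $\nu(L)=0$ in all other cases.
\end{theorem}

\noindent{\it Proof.} For $n=1$ this is Theorem 1. For $n=2$ and $\G\ne\G_3$ it
follows from Theorem 2.

Let $n=2$ and $\G=\G_3$. If $\nu(L[V])=0$, then (\ref{flow}) is a gauge
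direction. Its leading coefficients give $2v_O/h_O=f_{P_1}+f_{P_2}$ for any two
neighbours of $O$. Then $f$, and hence $v/h$, is constant on each colour, so all
edge entries of $L[V]$ are equal. For the three neighbours of $O$ this implies the
gauge invariant relation $b_{OP_1}b_{P_2P_3}=b_{OP_2}b_{P_1P_3}$. Whenever it fails,
$\nu(L)=1$.

Let $n\ge3$ and $\nu(L)>0$. By (\ref{count}) and (a), some $k\in[1,n-1]$ is a cut for
some colour $c$. Fix a vertex $O$ of colour $c+k$ and three branches at $O$.
In the $i$-th branch fix vertices $X_i\ne Z_i$ at distances $k$ and $n-k$ from $O$.
This is possible because $n\ge3$. The cut gives
$$
b_{X_1Z_2}b_{X_2Z_3}b_{X_3Z_1}=b_{X_1Z_3}b_{X_2Z_1}b_{X_3Z_2},
$$
a relation among six different coefficients. The product of the corresponding
$2(n-1)$ binomials is the required polynomial. \hfill$\square$

Two features of Theorem 2 persist in all orders and without genericity:
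every flow consists of transformations of Laplace type, and the analytic
trajectories lie on algebraic sets of bounded dimension.

\begin{theorem}
For any trajectory of order $2n$ there are operators of radius at most $n$ that give
mutually inverse isomorphisms between the spaces of all solutions of $L(t)\psi=0$ and
of $L(0)\psi=0$. If $L,A,B$ are real-analytic in $t$, then any $[n/2]+1$ gauge
invariant rational functions of the coefficients are algebraically dependent along
the trajectory, provided that their denominators do not vanish on it identically.
\end{theorem}

\noindent{\it Proof.} Let $\mathcal F$ be the space of finitely supported functions.
Fix an edge $OO'$. For each vertex $P$ choose a vertex $\pi(P)$ at distance $n$
from $P$, so that $P$ lies on the path from $O$ to $\pi(P)$. Choose $\pi(O)$ outside
the branch of $O'$. The function $L\delta_P$ is nonzero at $\pi(P)$, and the other
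vertices of its support that lie in the image of $\pi$ are nearer to $O$. Hence each
$w\in\mathcal F$ has a unique representation
$$
w=\Pi w+Lz,\qquad z\in\mathcal F,\qquad \Pi w=0\ \text{ on the image of }\pi.
$$
In particular, $L$ is injective on $\mathcal F$. If $w$ is supported in a ball about
$O$, then so are $\Pi w$ and $z$. They are computed by rational operations in which
one divides only by leading coefficients of $L$.

Call a $C^1$ family $w(t)$, supported in a fixed finite set, \emph{horizontal} if
$\dot w-A^tw\in L(t)\mathcal F$. Every family $Lz$ is horizontal, because
$\frac d{dt}(Lz)-A^tLz=L(\dot z+Az)$. So if $w$ is horizontal, then so is $w_1=\Pi w$,
and $w_1$ solves the linear equation $\dot w_1=\Pi A^tw_1$ in finitely many unknowns.
By uniqueness,
\begin{equation}\label{uniq}
\text{a horizontal family that lies in $L(t)\mathcal F$ for one $t$ does so for all $t$.}
\end{equation}

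To construct horizontal families we use Novikov's Wronskian \cite{No} on the edge
$OO'$. Its matrix is $\Omega=L\theta-\theta L$, where $\theta$ is the indicator of
the branch of $O'$. Let $N$ be the set of vertices at distance less than $n$ from $O$
or from $O'$, and let $\chi$ be its indicator. The matrix $\Omega$ is supported in
$N\times N$, and $N$ does not meet the image of $\pi$. We have
$$
\dot\Omega=A^t\Omega+\Omega A+L[A,\theta]+[A^t,\theta]L,
$$
and both commutators have finitely many nonzero entries. Multiply by $\Pi$ on the left
and by $\Pi^t$ on the right. This gives $\dot\Omega=C\Omega+\Omega C^t$ with the finite
matrix $C=\Pi A^t\chi$. Therefore the equation $\dot w=Cw$ carries the range of
$\Omega(t_0)$ onto the range of $\Omega(t)$. The range contains $\delta_O$, since
$\Omega\delta_Z=b_{OZ}\delta_O$ for $Z$ in the branch of $O'$ with $d(O,Z)=n$.
So the solution with $w(t_0)=\delta_O$ stays supported in $N$. It then satisfies
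$\dot w=\Pi A^tw$ and is horizontal.

Do this for every $O$, and take the resulting functions as the columns of an operator
$U(t,t_0)$. It has radius at most $n$, and $U(t_0,t_0)=1$. Apply (\ref{uniq}) to the
columns of $U(t,t_0)L(t_0)$ and of $U(t,t_0)U(t_0,t_1)-U(t,t_1)$. Writing $L=L(t)$,
$L_0=L(0)$, $U=U(t,0)$ and $U'=U(0,t)$, we get
\begin{equation}\label{sim}
UL_0=LH,\qquad U'L=L_0H',\qquad UU'=1+LR,\qquad U'U=1+L_0R',
\end{equation}
where $H,H',R,R'$ have finite radius. Transposing (\ref{sim}), we see that $U^t$ and
$U'^t$ are the required isomorphisms.

In the analytic case all entries in (\ref{sim}) belong to the field $\mathcal M$ of
quotients of real-analytic functions of $t$. From $LHH'=UU'L$ and the injectivity of
$L$ we get $HH'=1+RL$. Let $\partial$ be any derivation of $\mathcal M$ over $\R$.
Apply it to $UL_0=LH$ and multiply by $H'$ on the right:
$$
\partial L=(\partial U\cdot U'-\partial L\cdot R)\,L-L\,(\partial H\cdot H').
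$$
Thus $\partial L$ belongs to the space $T(L)$ taken over $\mathcal M$. Suppose that
$\varphi_0(L),\dots,\varphi_\ell(L)\in\mathcal M$ are algebraically independent,
where the $\varphi_j$ are gauge invariant and $\ell=[n/2]$. Then there are derivations
with $\partial_i\varphi_j(L)=\delta_{ij}$. By the bound of Theorem 1 over $\mathcal M$,
some nontrivial combination $\partial=\sum c_i\partial_i$ satisfies
$\partial L=fL+Lf$. Gauge invariance gives $c_j=\partial\varphi_j(L)=0$ for all $j$,
a contradiction. \hfill$\square$

{\bf Remark 3.} In order six, as in order four, the gauge invariants of an analytic
trajectory therefore move along algebraic curves. For $n\ge3$ we have not listed
the exceptional operators with $\nu(L)>0$, and we do not have a closed formula like
(\ref{Ls}) for all of their trajectories.

\end{document}
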